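\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,tikz-cd}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Powf}{\mathcal{P}_\omega}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\nxt}{{\bigcirc}}
\newcommand{\monoto}{\rightarrowtail}
\newcommand{\Konig}{K\H{o}nig}

\title{Finite Derivations and the Coalgebraic \Konig's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{\Konig's Lemma, Well-Founded Coalgebra, Next Time Operator}

\begin{document}

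\begin{abstract}
Urbat and Wißmann have extended \Konig's lemma to coalgebras for a finitary functor on a locally finitely presentable category: a well-founded coalgebra is the directed join of those well-founded subcoalgebras whose state space is finitely generated. We give a short proof of this theorem that takes place in the subobject lattice of the given coalgebra. It builds the subcoalgebras from \emph{derivations}, which are finite lists of finitely generated subobjects in which every entry has its successors among the earlier entries. No closure properties of well-founded coalgebras are needed. The two side conditions of the original theorem, monic coproduct injections and preservation of binary intersections, are replaced by the weaker requirement that the functor preserve monomorphisms. The same argument works in all locally presentable categories.
\end{abstract}

\maketitle

\section{Introduction}

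\Konig's lemma~\cite{konig} says that in a finitely branching graph without infinite paths, only finitely many nodes are reachable from any given node. All notions in this statement have categorical counterparts. Graphs generalize to \emph{coalgebras} $c\colon C\to HC$ for an endofunctor $H$, finite branching to $H$ being \emph{finitary}, and the absence of infinite paths to \emph{well-foundedness} in the sense of Osius~\cite{osius} and Taylor~\cite{taylor}. Ad\'amek, Milius, and Moss~\cite[Prop.~9.2.19]{amm25} proved the resulting statement for set functors by reducing it to graphs. Urbat and Wißmann~\cite{uw26,uw} then established it over every locally finitely presentable category with monic coproduct injections, for finitary functors that preserve binary intersections. The role of finite coalgebras is there played by \emph{fg-carried} ones, whose state space is finitely generated.

Their proof, the only one we know at this level of generality, builds new coalgebras outside the given one and maps them back into it. It has three ingredients. The first is that adjoining states by a \emph{coproduct extension} preserves well-foundedness, which takes a chase through twelve diagrams and uses both side conditions. The second is that well-founded coalgebras are closed under coproducts and strong quotients, which is imported from~\cite{amm25}. The third is the verification of a pullback property by means of image factorizations of coalgebra morphisms.

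We show that one can stay inside the given coalgebra and dispense with all three. To see the idea, call a finite list of nodes of a graph a derivation if all successors of each entry occur earlier in the list. Then the following holds:
\begin{equation}\label{eq:idea}
\emph{Every node of a finitely branching well-founded graph occurs in a derivation.}
\end{equation}
Indeed, given derivations for the finitely many successors of $x$, concatenate them and append~$x$. This proves \Konig's lemma, since the entries of a derivation form a finite set closed under successors. The argument survives when nodes are replaced with finitely generated subobjects, and gives (Theorem~\ref{thm:koenig}):

\medskip\noindent\textsf{\bfseries Coalgebraic \Konig's Lemma.}
\emph{For a finitary endofunctor that preserves monomorphisms on a locally finitely presentable category, the fg-carried well-founded subcoalgebras of any well-founded coalgebra form a directed family whose join is the whole coalgebra.}

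\medskip\noindent
A functor that preserves binary intersections preserves monomorphisms, because $m$ is monic iff the identities form a pullback of $m$ with itself. Hence this statement contains the theorem of Urbat and Wißmann. Its proof uses only textbook facts about subobjects (Lemma~\ref{lem:lfp}). In Section~\ref{sec:beyond} we observe that the proof also applies to locally $\lambda$-presentable categories, a case left open in~\cite[Sec.~2.1]{uw}.

The tools we combine are not new. The plan of showing that a directed join of subcoalgebras is cartesian is that of Urbat and Wißmann, and appending an entry to a derivation takes the place of their coproduct extension. The \emph{next time operator} is due to Jacobs~\cite{jacobs}, and it was applied to well-founded coalgebras by Ad\'amek, Milius, Moss, and Sousa~\cite{amms,amm20}. Derivations are modelled on the classical description of an inductively defined set by proof sequences, see Aczel~\cite{aczel}. Related results in fixed point theory are the finite witnesses for least fixed points of continuous maps on power sets of Carreiro et al.~\cite[Thm.~6.9]{cfvz}, and Dagnino's construction of a fixed point on an algebraic lattice as the join of all compact post-fixed points~\cite{dagnino}. What we add is the observation that a derivation certifies well-foundedness of the subcoalgebra it spans, so that this classical method proves the categorical theorem directly.

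\section{Preliminaries}

We fix notation and recall the definitions that enter the theorem.

\subsection{Locally Finitely Presentable Categories}

A functor is \emph{finitary} if it preserves filtered colimits. An object $X$ of a category $\C$ is \emph{finitely presentable} if $\C(X,-)$ is finitary, and \emph{finitely generated} if $\C(X,-)$ preserves directed colimits of monomorphisms. In the latter case, every morphism from $X$ into such a colimit factorizes through a colimit injection. The category $\C$ is \emph{locally finitely presentable} if it is cocomplete and some set of finitely presentable objects yields all objects as filtered colimits.

We write $\Sub(C)$ for the poset of subobjects of $C$, and we denote a subobject $m_S\colon S\monoto C$ simply by $S$. It is called finitely generated if the object $S$ is. Directed sets are non-empty.

\begin{lemma}[\cite{ar}]\label{lem:lfp}
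Let $C$ be an object of a locally finitely presentable category $\C$.
\begin{enumerate}
\item\label{lfp:lattice} The category $\C$ has pullbacks, and $\Sub(C)$ is a complete lattice.
\item\label{lfp:directed} For directed $\D\subseteq\Sub(C)$, the inclusions $S\monoto\bigvee\D$ $(S\in\D)$ form a colimit cocone.
\item\label{lfp:fg} Finite joins of finitely generated subobjects, including the empty join, are finitely generated. Every subobject is the join of the finitely generated subobjects below it.
\end{enumerate}
\end{lemma}

For \eqref{lfp:lattice} and \eqref{lfp:directed}, see \cite[Rem.~1.56, Props.~1.61 and~1.62]{ar}. For \eqref{lfp:fg}, recall that the finitely generated subobjects of $C$ are the images of the morphisms $P\to C$ with $P$ finitely presentable~\cite[Prop.~1.69]{ar}. Such objects $P$ are closed under finite coproducts, and every object is a colimit of them.

\subsection{Well-Founded Coalgebras}

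A \emph{coalgebra} for $H\colon\C\to\C$ is a pair $(C,c)$ with $c\colon C\to HC$. It is \emph{fg-carried} if $C$ is finitely generated. A \emph{subcoalgebra} of $(C,c)$ is a coalgebra $(S,s)$ on a subobject $S$ of $C$ for which the square
\[
\begin{tikzcd}
S \ar{r}{s} \ar[tail]{d}[swap]{m_S} & HS \ar{d}{Hm_S}\\
C \ar{r}{c} & HC
\end{tikzcd}
\]
commutes. If the square is a pullback, the subcoalgebra is \emph{cartesian}. A coalgebra is \emph{well-founded} if its only cartesian subcoalgebra is the coalgebra itself.

Now let $\C$ be locally finitely presentable and let $H$ preserve monomorphisms. Cancelling the monomorphism $Hm_S$ shows that $s$ is determined by $S$, and that an inclusion between the carriers of two subcoalgebras is a coalgebra morphism. We therefore regard the subcoalgebras of $(C,c)$ as a subposet of $\Sub(C)$.

The \emph{next time operator} $\nxt\colon\Sub(C)\to\Sub(C)$ sends $S$ to the pullback of $Hm_S$ along $c$. Thus, for $X,S\in\Sub(C)$,
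\begin{equation}\label{eq:next}
X\le\nxt S \quad\iff\quad c\circ m_X \text{ factorizes through } Hm_S.
\end{equation}
In particular, $\nxt$ is monotone. Comparing with the square above, we see that
\begin{equation}\label{eq:fix}
S \text{ is a subcoalgebra iff } S\le\nxt S,\qquad\text{and a cartesian one iff } S=\nxt S.
\end{equation}

\begin{example}[Graphs]
Coalgebras for the finite power set functor $\Powf$ are finitely branching graphs. Here $\nxt S$ consists of the nodes all of whose successors belong to $S$.
\end{example}

\section{\Konig's Lemma via Derivations}\label{sec:koenig}

\begin{assumption}
In this section, up to Theorem~\ref{thm:koenig}, the category $\C$ is locally finitely presentable, $H\colon\C\to\C$ is finitary and preserves monomorphisms, and $(C,c)$ is an $H$-coalgebra.
\end{assumption}

We need two properties of the next time operator.

\begin{lemma}\label{lem:next}
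\leavevmode
\begin{enumerate}
\item\label{next:fin} Let $\D\subseteq\Sub(C)$ be directed and $X\in\Sub(C)$ finitely generated. If $X\le\nxt\bigvee\D$, then $X\le\nxt S$ for some $S\in\D$.
\item\label{next:cart} Let $(S,s)$ be a subcoalgebra of $(C,c)$, and let $T$ be a cartesian subcoalgebra of $(S,s)$, regarded as a subobject of $C$. Then $S\wedge\nxt T\le T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $J=\bigvee\D$. By \eqref{eq:next}, we have $c\circ m_X=Hm_J\circ f$ for some $f\colon X\to HJ$. By Lemma~\ref{lem:lfp}\eqref{lfp:directed} and the assumptions on $H$, the object $HJ$ is the colimit of the directed diagram of monomorphisms formed by the $HS$ with $S\in\D$. So $f$ factorizes through some $HS\monoto HJ$, and then $c\circ m_X$ factorizes through $Hm_S$.

(2) Put $X=S\wedge\nxt T$, and let $t\colon T\monoto S$ and $u\colon X\monoto S$ be the inclusions. By \eqref{eq:next}, there is $v\colon X\to HT$ with $c\circ m_X=Hm_T\circ v$. Hence
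\[ Hm_S\circ s\circ u \;=\; c\circ m_X \;=\; Hm_S\circ Ht\circ v, \]
and so $s\circ u=Ht\circ v$. Since $t$ is the pullback of $Ht$ along $s$, it follows that $u$ factorizes through~$t$.
\end{proof}

The lists of \eqref{eq:idea} now take the following form.

\begin{definition}[Derivation]
A \emph{derivation} is a finite, possibly empty, list $X_1,\dots,X_n$ of finitely generated subobjects of $C$ such that
\[ X_k\le\nxt\bigvee_{j<k}X_j \qquad\text{for } k=1,\dots,n. \]
Its \emph{span} is the subobject $X_1\vee\dots\vee X_n$.
\end{definition}

\begin{proposition}\label{prop:span}
The span of a derivation is an fg-carried well-founded subcoalgebra of $(C,c)$.
\end{proposition}

\begin{proof}
Let $S$ be the span of $X_1,\dots,X_n$. It is finitely generated by Lemma~\ref{lem:lfp}\eqref{lfp:fg}. By monotonicity, $X_k\le\nxt S$ for all $k$, so $S\le\nxt S$ and $S$ is a subcoalgebra. Let $T$ be a cartesian subcoalgebra of $S$. If $X_j\le T$ for all $j<k$, then
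\[ X_k\;\le\; S\wedge\nxt T\;\le\; T \]
by Lemma~\ref{lem:next}\eqref{next:cart}. By induction, all $X_k$ lie below $T$, whence $T=S$.
\end{proof}

\begin{theorem}[Coalgebraic \Konig's Lemma]\label{thm:koenig}
If $(C,c)$ is well-founded, then its fg-carried well-founded subcoalgebras form a directed family with join $(C,c)$.
\end{theorem}

\begin{proof}
Let $\D$ be the set of spans of derivations, and put $J=\bigvee\D$. The empty list is a derivation, and by monotonicity of $\nxt$, so is the concatenation of two derivations. Hence $\D$ is directed.

We claim that $J=\nxt J$. Every $S\in\D$ satisfies $S\le\nxt S\le\nxt J$, so $J\le\nxt J$. Conversely, let $X\le\nxt J$ be finitely generated. By Lemma~\ref{lem:next}\eqref{next:fin}, we have $X\le\nxt S$ for some $S\in\D$. Appending $X$ to a derivation with span $S$ gives a derivation, so $X\le J$. Thus $\nxt J\le J$ by Lemma~\ref{lem:lfp}\eqref{lfp:fg}. By \eqref{eq:fix} and well-foundedness of $(C,c)$, we conclude that $J=C$.

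It remains to pass from $\D$ to the family of \emph{all} fg-carried well-founded subcoalgebras. This family contains $\D$ by Proposition~\ref{prop:span}, so its join is $C$. Each of its members is a finitely generated subobject of the directed colimit $C=\bigvee\D$, and therefore lies below a member of~$\D$. Since $\D$ is directed, so is the whole family.
\end{proof}

The join was computed in $\Sub(C)$. It is therefore also the join among subcoalgebras, and by Lemma~\ref{lem:lfp}\eqref{lfp:directed} it is a colimit. The one remaining side condition cannot simply be omitted:

\begin{example}[Preservation of Monomorphisms Is Needed]
Let $\C$ be the category of pairs $(X,P)$ of a set $X$ and a predicate $P\subseteq X$, with predicate-preserving maps. It is locally finitely presentable, its monomorphisms are the injective morphisms, and its finitely generated objects are the finite ones. Put $K_\emptyset=\{a,b\}$ and $K_P=\{a\}$ for $P\neq\emptyset$. Let $H(X,P)$ be the set $X+K_P$ with the full predicate. For $f\colon(X,P)\to(Y,Q)$, let $Hf$ act as $f$ on $X$, fix $a$, and send $b$ to $a$ if $Q\ne\emptyset$ and to $b$ otherwise. The functor $H$ is finitary, since a filtered colimit has a non-empty predicate iff some object of the diagram does. Consider the coalgebra
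\[ C=(\mathbb{N}+\{*\},\{0\}),\qquad c(n)=n+1,\qquad c(*)=a. \]
Let $m\colon(S,P)\monoto C$ be a cartesian subcoalgebra. In the pullback of $Hm$ along $c$, the fibre over $*$ is $K_P$. Hence $*\in S$, and injectivity of $m$ forces $P\neq\emptyset$, that is, $P=\{0\}$. As $S$ is closed under $n\mapsto n+1$, the morphism $m$ is invertible. So $(C,c)$ is well-founded, yet the state $0$ belongs to no fg-carried subcoalgebra.
\end{example}

\section{Extension to Locally Presentable Categories}\label{sec:beyond}

Let $\lambda$ be an infinite regular cardinal. The notions of \emph{$\lambda$-presentable} and \emph{$\lambda$-generated} object and of \emph{locally $\lambda$-presentable} category are obtained by using $\lambda$-filtered and $\lambda$-directed colimits in place of filtered and directed ones~\cite{ar}. All we have to change in Section~\ref{sec:koenig} is the length of derivations.

\begin{theorem}[\Konig's Lemma for Accessible Functors]
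Let $\C$ be locally $\lambda$-presentable, and let $H\colon\C\to\C$ preserve $\lambda$-filtered colimits and monomorphisms. Then every well-founded $H$-coalgebra is the $\lambda$-directed join of its well-founded subcoalgebras with $\lambda$-generated carrier.
\end{theorem}

\begin{proof}
Read `$\lambda$-generated' for `finitely generated', `$\lambda$-directed' for `directed', and `join of fewer than $\lambda$' for `finite join'. The results of~\cite{ar} quoted for Lemma~\ref{lem:lfp} are stated there for arbitrary $\lambda$, and coproducts of fewer than $\lambda$ objects that are $\lambda$-presentable are again $\lambda$-presentable~\cite[Prop.~1.16]{ar}. So Lemma~\ref{lem:lfp} remains true, and Lemma~\ref{lem:next} follows as before.

Let a derivation be a sequence $(X_k)_{k<\alpha}$ of $\lambda$-generated subobjects, for an ordinal $\alpha<\lambda$, such that $X_k\le\nxt\bigvee_{j<k}X_j$ for all $k<\alpha$. The induction in Proposition~\ref{prop:span} becomes a transfinite induction with the same step. Since $\lambda$ is regular, concatenating fewer than $\lambda$ derivations along a well-order gives a derivation, so the set $\D$ of spans is $\lambda$-directed. Appending an entry is allowed because $\alpha+1<\lambda$. The proof of Theorem~\ref{thm:koenig} now applies unchanged.
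\end{proof}

\section{Conclusion and Future Work}

The coalgebraic \Konig's lemma comes down to three facts about derivations: they can be concatenated, they can be extended by one step, and their spans are well-founded by induction along the list. None of these facts involves coproduct injections or the preservation of intersections. The theorem therefore extends to base categories such as commutative rings, where the injection $\mathbb{Z}/2\to\mathbb{Z}/2\otimes\mathbb{Z}/3=0$ is not monic.

We have not treated the other results of~\cite{uw}, which construct the initial algebra as a colimit of well-founded or recursive coalgebras. That construction involves coalgebras which are not subobjects of one common coalgebra. It would be interesting to know whether derivations also give a simpler account of it.

\end{document}
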